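\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{problem}[subsection]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\sC}{\mathscr C}
\newcommand{\sK}{\mathscr K}
\newcommand{\sO}{\mathscr O}
\newcommand{\sF}{\mathscr F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ba}{\mathbf a}
\newcommand{\bP}{\mathbf P}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bF}{\mathbf F}
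\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\age}{age}

\begin{document}

\title{Smoothing genus zero stable maps to toric stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which genus zero twisted stable maps to a smooth projective toric variety or toric stack are limits of maps from smooth curves. The answer is an explicit residue condition. It applies to all log homogeneous targets, and tangencies to any number of boundary divisors may be prescribed. On a toric surface of Picard number at most two the condition reduces to numerical inequalities, while on every other toric surface deciding it is NP-hard.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article describes the closure of the locus of smooth curves in the space of genus zero stable maps to a toric variety or stack. It extends Gathmann's criterion \cite{Gathmann} for maps tangent to one divisor, the work of Ascher and Bejleri \cite{AB} on weighted projective lines, and the work of Cobos Rabano and Mann \cite{CM} on toric varieties. In outline, we prove the following.
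\begin{itemize}
\item A genus zero twisted stable map is smoothable if and only if, for some lengths and scalars attached to its nodes, finitely many explicit sums of residues vanish.
\item The stack of smoothable maps has a canonical toroidal model.
\item Smoothability is a numerical condition if only one toric divisor fails to be nef. In general it is as complicated as the solvability of an arbitrary system of homogeneous equations.
\end{itemize}

A small example shows what kind of condition to expect. Take four lines through the stacky point of the weighted projective stack $\cP(1,1,1,1,2)$, and join them by a contracted rational component. If this twisted stable map deforms to a map from $\bP^1$, then the four coordinates of weight one become sections of $\sO_{\bP^1}(2)$ and satisfy a linear relation. So the directions of the four lines must be linearly dependent. This cannot be seen from the dual graph, the degrees, or the orders of vanishing.

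\begin{problem}\label{prob}
Given a genus zero twisted stable map to a toric variety or stack, decide from the map itself whether it is a limit of maps from smooth curves.
\end{problem}

For projective space every genus zero map is such a limit. The analogous problem was solved in genus one by Vakil \cite{Vakil} (see also \cite{VZ}), and obstructions in higher genus are studied in \cite{RS}. For toric varieties, Cobos Rabano and Mann \cite{CM} list the irreducible components of the genus zero moduli space and find the smoothable locus for conics on the blowup of the plane at a point. For tangency conditions along several hyperplanes, Nabijou and Ranganathan \cite{NR} show that imposing Gathmann's condition on each hyperplane separately is not enough. Genus zero logarithmic maps to toric varieties are unobstructed \cite{NS,Ranganathan}, so the closure can be presented as the image of a logarithmic moduli space. Our aim is to give equations that say whether a given map lies in it.

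\subsection{The criterion}\label{S:setup}
Let $\cX$ be a smooth proper Deligne--Mumford stack with projective coarse space, and let $D_1,\dots,D_m$ be smooth divisors meeting transversally, with sum $D$. We assume throughout that
\begin{equation}\label{E:hyp}
T_{\cX}(-\log D)\text{ is generated by global sections.}
\end{equation}
For a toric variety or toric stack with its toric boundary this bundle is trivial. The assumption also holds for $\bP^r$ with at most $r+1$ general hyperplanes, and for wonderful varieties; see \cite{Brion}.

Fix nonnegative integers $\ba=(a_{ij})$, where $1\le i\le m$ and $1\le j\le n$. Let $\sK_{\ba}(\cX)$ be the stack of genus zero twisted stable maps $f:\sC\to\cX$ in the sense of \cite{AV}, with marked gerbes $\fp_1,\dots,\fp_n$, such that $f^{-1}(D_i)$ contains $\sum_j a_{ij}\fp_j$ for every $i$. When $\ba=0$ this is the whole stack of twisted stable maps. Let $\sK^{\sm}_{\ba}(\cX)$ be the reduced closure of the locus where $\sC$ is smooth. We call its points \emph{smoothable}.

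A point $f$ of $\sK_{\ba}(\cX)$ determines line bundles and sections
\[
L_i=f^*\sO_{\cX}(D_i)\bigl(-\textstyle\sum_j a_{ij}\fp_j\bigr),\qquad s_i\in H^0(\sC,L_i),
\]
where $s_i$ is the pullback of the equation of $D_i$. Let $E$ be the set of nodes of $\sC$. For each $i$ choose a finite set $\Sigma_i$ of smooth unmarked points such that no nonzero section of $L_i$ vanishes on all of $\Sigma_i$.

In \ref{P:forms} we attach two objects to a subset $P\subset\Sigma_i$ with $\chi(L_i)+1$ elements. The first is an $L_i^{-1}$-valued differential $\omega_{i,P}$ on the normalization of $\sC$, which has simple poles at $P$ and whose leading terms match at the nodes. The second is a vector $\mu_{i,P}(p)\in\bZ^E$ for each $p\in P$, which records the orders of $\omega_{i,P}$ at the nodes. Neither depends on $s_i$. The following theorem, proved in Section \ref{S:extend}, answers \ref{prob}.

\begin{thm}\label{T:main}
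The map $f$ is smoothable if and only if both of the following hold.
\begin{enumerate}
\item[(i)] If $\chi(L_i)<0$ then $s_i=0$.
\item[(ii)] There exist $\ell\in\bZ_{>0}^E$ and $u\in(k^\times)^E$ such that, for every $i$ with $\chi(L_i)\ge0$ and every $P\subset\Sigma_i$ with $\chi(L_i)+1$ elements,
\begin{equation}\label{E:main}
\sum_{\substack{p\in P\\ \langle\mu_{i,P}(p),\ell\rangle\ \mathrm{minimal}}}u^{\mu_{i,P}(p)}\Res_p(s_i\,\omega_{i,P})=0 .
\end{equation}
\end{enumerate}
\end{thm}

The vector $\ell$ matters only through the sets on which finitely many linear forms attain their minima. Thus (ii) asks whether one of finitely many explicit systems of Laurent polynomials in $u$ has a zero. The same analysis gives the next result, which is proved in Section \ref{S:model}.

\begin{thm}\label{T:model}
There is a canonical proper representable surjection $\widetilde{\sK}\to\sK^{\sm}_{\ba}(\cX)$ which is an isomorphism over the locus of smooth curves, and for which the inclusion of this locus in $\widetilde{\sK}$ is a toroidal embedding.
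\end{thm}

\subsection{When smoothability is a numerical condition}
Recall that $\bF_1$ is the blowup of $\bP^2$ at a point. The following theorem covers Hirzebruch surfaces and blowups of projective space along a linear subspace, in all curve classes. Its inequality is the one in \cite{Gathmann}, here applied to a divisor that need not be nef. See Section \ref{S:single} for the proof.

\begin{thm}\label{T:single}
Let $X$ be a smooth projective toric variety whose toric prime divisors other than $D_1$ are nef, and take $\ba=0$. A genus zero stable map $f:C\to X$ is smoothable if and only if either $f(C)\subset D_1$, or every one-dimensional connected component $Z$ of $f^{-1}(D_1)$ satisfies
\[
D_1\cdot f_*[Z]+\sum_q m_q\ge0 .
\]
Here $q$ runs over the nodes joining $Z$ to the rest of $C$, and $m_q$ is the order of contact with $D_1$ of the branch at $q$ that is not in $Z$.
\end{thm}

Beyond this case the equations in \ref{T:main} cannot be replaced by a combinatorial test. In Section \ref{S:combs} we prove the following, again with $\ba=0$.

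\begin{thm}\label{T:hard}
{\rm (i)} Let $X$ be a smooth projective toric surface of Picard number at least three. For all large $N$ there is a family of genus zero stable maps $f_c:C\to X$, with fixed source and parametrized by $c\in(k^\times)^N$, such that $f_c$ is smoothable if and only if $\pm c_1\pm\dots\pm c_N=0$ for some choice of signs.

{\rm (ii)} Let $N\ge2$ and $d_1,\dots,d_r\ge1$. There is a family of genus zero stable maps $f_c:C\to(\bF_1)^r$, with fixed source and parametrized by all $r\times N$ matrices $c$, such that $f_c$ is smoothable if and only if the equations
\[
c_{i1}u_1^{d_i}+\dots+c_{iN}u_N^{d_i}=0\qquad(1\le i\le r)
\]
have a nonzero common solution.
\end{thm}

Part (i) makes smoothability NP-hard on each of these surfaces, and every system of homogeneous equations can be put in the form (ii); see \ref{R:complexity}.

\subsection{Weighted projective stacks}
Let $w_1,\dots,w_m$ be positive integers, with $m\ge2$. Call $\theta\in\bQ/\bZ$ a \emph{sector} if $w_i\theta=0$ for some $i$, and put $\age(\theta)=\sum_i\{w_i\theta\}$, where braces denote the representative in $[0,1)$. In Section \ref{S:weighted} we find the weights for which examples like the four lines above do not occur.

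\begin{thm}\label{T:weighted}
Every unmarked genus zero twisted stable map to $\cP(w_1,\dots,w_m)$ is smoothable if and only if every sector has age at most one.
\end{thm}

For instance this holds for $\cP(1,1,2)$ and $\cP(1,2,3)$, and fails for $\cP(1,1,3)$.

\subsection{Hypotheses and terminology}
The ground field $k$ is algebraically closed of characteristic zero, and we write $R=k[[t]]$ and $K=k((t))$. Twisted curves are connected, balanced, and of genus zero, so their dual graphs are trees. We write $\pi:\sC\to C$ for the coarse space. The functor $\pi_*$ is exact, preserves flatness over the base, and commutes with base change \cite[\S2.3]{AV}. A point is \emph{ordinary} if it is neither a node nor a marking.

\section{Preliminaries}

In this section we reduce \ref{prob} to a question about sections of line bundles. We then describe how a section without zeros degenerates.

\subsection{Smoothings and their types}\label{S:types}
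Let $\sC$ be a twisted curve over $k$, with irreducible components $\sC_v$. At each node fix a formal chart
\[
[\Spec(k[[x,y]]/(xy))/\boldsymbol{\mu}_r],\qquad \zeta\cdot(x,y)=(\zeta x,\zeta^{-1}y).
\]
Each branch $h$ of a node then has a coordinate $x_h$. We write $h'$ for the opposite branch and $v(h)$ for the component containing $h$.

A \emph{smoothing} of $\sC$ is a twisted curve $\sC_R$ over $R$ with closed fiber $\sC$ and smooth generic fiber. At the node $e$ it has a chart with ring $R[[x,y]]/(xy-\tau_e)$. After scaling by constants, we may assume that $x$ and $y$ agree to first order with the chosen coordinates on the two branches. Write
\[
\tau_e=u_et^{\ell_e}+\text{higher terms},\qquad u_e\in k^\times .
\]
We say that the smoothing has \emph{type} $(\ell,u)$. The stack of twisted curves is smooth, and the parameters smoothing the nodes form part of a coordinate system on a versal deformation space (\cite[\S3]{ACV}, \cite[\S1]{Olsson}). Hence every type in $\bZ_{>0}^E\times(k^\times)^E$ occurs.

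\subsection{Reduction to sections of line bundles}\label{S:stacks}
Let $\fP$ be the stack of $n$-marked twisted curves with line bundles $L_1,\dots,L_m$. It is algebraic and locally of finite type by \cite[Theorem 1.2]{HR}. It is smooth over the stack of twisted curves because $H^2(\sC,\sO_{\sC})=0$. In particular every line bundle on $\sC$ extends to every smoothing.

By \cite[7.7.6]{EGA}, applied to $\pi_*L_i$, there is a coherent sheaf $\sF_i$ on $\fP$ such that $\Spec\Sym\sF_i$ classifies sections of $L_i$. Let
\[
\fS=\Spec\Sym(\sF_1\oplus\dots\oplus\sF_m).
\]

\begin{lem}\label{L:reduce}
The morphism $\sK_{\ba}(\cX)\to\fS$ sending $f$ to $(\sC,L_i,s_i)$ is smooth. Consequently $f$ is smoothable if and only if there is a smoothing of $\sC$ to which all the pairs $(L_i,s_i)$ extend.
\end{lem}

\begin{proof}
The divisors $D_i$ define a smooth morphism $\cX\to[\mathbf A^m/\mathbf G_m^m]$ with relative tangent bundle $T_{\cX}(-\log D)$. Let $A'\to A$ be a surjection of Artinian local $k$-algebras with kernel $k$. Suppose given a deformation $f_A$ of $f$, and a lift to $A'$ of its image in $\fS$. Twisting back by the markings gives a morphism $\sC_{A'}\to[\mathbf A^m/\mathbf G_m^m]$. Its lifts to $\cX$ that extend $f_A$ form a torsor under $f^*T_{\cX}(-\log D)$ on the \'etale site of $\sC$.

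By \eqref{E:hyp} this bundle is a quotient of a trivial one. Since $H^1(\sC,\sO_{\sC})=0$ and coherent $H^2$ vanishes on $\sC$, the torsor is trivial. A lift satisfies the tangency conditions by construction, and it is representable and stable because its closed fiber is. This proves smoothness.

Smooth morphisms are open, so $f$ is smoothable exactly when its image lies in the closure of the locus of smooth curves in $\fS$. Choosing a curve through this image in a smooth chart gives the second assertion.
\end{proof}

\subsection{Matched generators}
Let $M$ be a line bundle on $\sC$, and let $\sigma=(\sigma_v)$ consist of a nonzero rational section of $M$ on each component. Choose a generator $\epsilon$ of $M$ on the chart at a node. On each of its two branches $h$ we have
\[
\sigma_{v(h)}=(c_hx_h^{m_h}+\text{higher terms})\,\epsilon,\qquad m_h\in\bZ,\quad c_h\in k^\times .
\]
Changing $\epsilon$ multiplies $c_h$ and $c_{h'}$ by the same scalar.

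\begin{defn}\label{D:matched}
We call $\sigma$ a \emph{matched generator} of $M$ if
\begin{enumerate}
\item[(i)] $\sigma$ generates $\pi_*M$ away from the nodes, and
\item[(ii)] $m_h+m_{h'}=0$ and $c_h=c_{h'}$ at every node.
\end{enumerate}
Its \emph{weights} are vectors $\mu(v)\in\bZ^E$ satisfying
\begin{equation}\label{E:weights}
\mu(v(h'))=\mu(v(h))+m_h\mathbf 1_e
\end{equation}
for each branch $h$ of each node $e$, where $\mathbf 1_e$ is the basis vector. As the dual graph is a tree, weights exist and are unique up to a common translation.
\end{defn}

This notion is a genus zero relative of the aspects of a limit linear series \cite{EH} and of the twisted differentials of \cite{BCGGM}.

\begin{lem}\label{L:matched}
Suppose $\chi(M)=1$.
\begin{enumerate}
\item[(i)] The bundle $M$ has a matched generator $\sigma$, unique up to a scalar.
\item[(ii)] Extend $M$ to a smoothing of type $(\ell,u)$. Then $H^0(\sC_K,M)$ has a generator $\tilde\sigma$ such that, for every $v$, the section $t^{-\langle\mu(v),\ell\rangle}\tilde\sigma$ is regular along $\sC_v$ away from the nodes and restricts there to $u^{\mu(v)}\sigma_v$.
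\end{enumerate}
\end{lem}

\begin{proof}
The ratio of two matched generators is a rational function on each coarse component. Its zeros and poles lie at the nodes, with opposite orders on opposite branches. On a leaf of the tree such a function is constant, and by induction it is constant on every component. The constants agree by \ref{D:matched} (ii). This proves uniqueness.

Now take a smoothing and an extension of $M$ as in (ii). On $C_K\simeq\bP^1_K$ the line bundle $\pi_*M$ has Euler characteristic one, so it is trivial. Let $\tilde\sigma$ be a generator. Away from the nodes $C_R$ is smooth over $R$, the sheaf $\pi_*M$ is invertible, and the divisor of $\tilde\sigma$ has the form $\sum\phi_vC_v$. So the restrictions $\sigma'_v$ of $t^{-\phi_v}\tilde\sigma$ satisfy \ref{D:matched} (i).

Consider the chart $A=R[[x,y]]/(xy-\tau_e)$ at a node, where $x$ is the coordinate on the branch $h$. The function $\tilde\sigma/\epsilon$ is a unit of $A[1/t]$. The ring $A$ is normal, and its class group is cyclic of order $\ell_e$, generated by either branch. Hence every principal divisor supported on the branches is a combination of the divisors of $t$ and $x$. We can therefore write
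\[
\tilde\sigma/\epsilon=t^{\phi}x^{m}w=t^{\phi}\tau_e^{m}y^{-m}w,\qquad \phi,m\in\bZ,\quad w\in A^\times .
\]
Reading off the leading terms on the two branches gives, for $\sigma'$,
\[
m_h=m=-m_{h'},\qquad c_{h'}=u_e^{m}c_h,\qquad \phi_{v(h')}=\phi_{v(h)}+m\ell_e .
\]
Define $\mu$ by \eqref{E:weights}. Then $\sigma_v=u^{-\mu(v)}\sigma'_v$ is a matched generator, and $\phi_v-\langle\mu(v),\ell\rangle$ does not depend on $v$. Smoothings exist, so this proves (i). By uniqueness, rescaling $\tilde\sigma$ by an element of $K^\times$ gives (ii).
\end{proof}

\section{Extending sections}\label{S:extend}

\begin{pg}\label{P:forms}
Let $L$ be a line bundle on $\sC$ with $\chi=\chi(L)\ge0$, and let $P$ be a set of $\chi+1$ ordinary points. Put
\[
M_P=\omega_{\sC}\otimes L^{-1}(P),
\]
where $\omega_{\sC}$ is the dualizing sheaf. We claim that $\chi(M_P)=1$. This may be checked on the generic fiber of a smoothing. There, if $\pi_*L$ is generated by $x^a\epsilon$ in a chart of order $r$ at a marking, with $0\le a<r$, then $\pi_*(\omega_{\sC_K}\otimes L^{-1})$ is generated by $x^{r-1-a}\epsilon^{-1}dx$. So the latter sheaf is $\omega_{C_K}\otimes(\pi_*L)^{-1}$, which has degree $-\chi-1$. The claim follows.

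Let $\omega_P$ be the matched generator of $M_P$, and for $p\in P$ let $\mu_P(p)$ be the weight of the component containing $p$. Taking $L=L_i$ defines the objects $\omega_{i,P}$ and $\mu_{i,P}$ in \ref{T:main}. Equation \eqref{E:main} is unaffected by scaling $\omega_{i,P}$ or translating $\mu_{i,P}$.
\end{pg}

\begin{rem}
These objects are easy to write down. Suppose $\sC=C$ is a scheme, and let $C^h$ be the part of $C$ on the side of the branch $h$. Counting degrees gives
\[
m_h=\#(P\cap C^h)-\chi(L|_{C^h}).
\]
On each component $\omega_P$ is then a product of powers of linear forms, and the scalars are found one node at a time.
\end{rem}

The main step in the proof of \ref{T:main} is to find all sections that extend to a given smoothing.

\begin{prop}\label{P:extend}
Let $\Sigma$ be a finite set of ordinary points on which no nonzero section of $L$ vanishes. Extend $L$ in any way to a smoothing of type $(\ell,u)$. If $\chi(L)<0$, only the zero section extends. If $\chi(L)\ge0$, a section $s\in H^0(\sC,L)$ extends if and only if
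\begin{equation}\label{E:one}
\sum_{\substack{p\in P\\ \langle\mu_P(p),\ell\rangle\ \mathrm{minimal}}}u^{\mu_P(p)}\Res_p(s\,\omega_P)=0
\end{equation}
for every $P\subset\Sigma$ with $\chi(L)+1$ elements. In particular, whether $s$ extends depends only on the type of the smoothing.
\end{prop}

\begin{proof}
Write $\chi=\chi(L)$ and $\Lambda=H^0(\sC_R,L)$. On the generic fiber $\pi_*L\simeq\sO_{\bP^1}(\chi-1)$, so $\Lambda$ is a free $R$-module of rank $\max(\chi,0)$. This settles the case $\chi<0$, and we assume $\chi\ge0$. The sections that extend form the subspace $\Lambda/t\Lambda$ of $H^0(\sC,L)$.

Lift each $p\in\Sigma$ to a section $\tilde p$ of $\sC_R$, and trivialize $L$ along $\tilde p$. Evaluation gives a map $\Lambda\to R^\Sigma$ whose reduction is the composite of injections
\[
\Lambda/t\Lambda\hookrightarrow H^0(\sC,L)\hookrightarrow k^\Sigma .
\]
Any $\chi$ of the points $\tilde p$ impose independent conditions on $\Lambda_K$. So for each $P$ there is, up to $K^\times$, exactly one nonzero linear form on $K^P$ that vanishes on $\Lambda$. Scale it so that its coefficients lie in $R$ and are not all divisible by $t$, and call the result $\rho_P$.

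We compute $\rho_P$ modulo $t$. Let $\tilde\omega_P$ be the section of $\omega_{\sC_K}\otimes L^{-1}(\sum_{p\in P}\tilde p)$ given by \ref{L:matched} (ii). For $\tilde s\in\Lambda$ the product $\tilde s\,\tilde\omega_P$ is a differential on $C_K$ with poles only at the points $\tilde p$. Therefore
\[
\sum_{p\in P}\Res_{\tilde p}(\tilde s\,\tilde\omega_P)=0 .
\]
By \ref{L:matched} (ii), the term indexed by $p$ is $t^{\langle\mu_P(p),\ell\rangle}$ times a unit times $\tilde s(\tilde p)$. After this power of $t$ is removed, it reduces to $u^{\mu_P(p)}\Res_p(\tilde s|_{\sC}\,\omega_P)$. Dividing by the lowest power of $t$, we see that the reduction of $\rho_P$ is a nonzero multiple of the left side of \eqref{E:one}. This proves necessity.

For sufficiency, choose $B\subset\Sigma$ such that $\Lambda/t\Lambda\to k^B$ is an isomorphism. Then $\Lambda\to R^B$ is an isomorphism. So for $p\in\Sigma\setminus B$, evaluation at $\tilde p$ is an $R$-linear combination of the evaluations on $B$. This says that the coefficient of $\rho_{B\cup\{p\}}$ at $p$ is a unit. The reductions of these $\#\Sigma-\chi$ forms are thus linearly independent. Their common kernel in $k^\Sigma$ has dimension $\chi$ and contains $\Lambda/t\Lambda$, so it equals $\Lambda/t\Lambda$.
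\end{proof}

The last paragraph is a form of the standard fact that the circuits of a linear space are a tropical basis \cite[Chapter 4]{MS}.

\begin{proof}[Proof of \ref{T:main}]
If $f$ is smoothable, apply \ref{P:extend} to each $(L_i,s_i)$ and the smoothing given by \ref{L:reduce}. Conversely, assume (i) and (ii). By \ref{S:types} and \ref{S:stacks} there is a smoothing of type $(\ell,u)$ to which the $L_i$ extend. The $s_i$ extend by \ref{P:extend}, and $f$ is smoothable by \ref{L:reduce}.
\end{proof}

\begin{rem}\label{R:nef}
If $H^1(\sC,L)=0$, then $\Lambda/t\Lambda$ and $H^0(\sC,L)$ have the same dimension, so every section extends to every smoothing. This applies when $\sC$ is a scheme and $L$ has nonnegative degree on every component.
\end{rem}

\begin{example}
Return to the four lines in $\cP(1,1,1,1,2)$. The pullback of $\sO(2)$ has no $H^1$. The pullback $L$ of $\sO(1)$ has $\chi(L)=3$, and we may take $\Sigma=P=\{p_1,\dots,p_4\}$ with one point on each line. The bundle $M_P$ has degree $-1/2$ on each line, so we may take $\mu_P(p_j)=\mathbf 1_j$. Let $v_j\in k^4$ be a suitably scaled direction vector of the $j$th line. Then \eqref{E:main} says that $\sum u_jv_j=0$, where the sum is over those $j$ with $\ell_j$ minimal. So linear dependence of the $v_j$ is sufficient as well as necessary.
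\end{example}

\section{A toroidal model}\label{S:model}

Here we prove \ref{T:model}. Blowing up a sheaf to make the main component of its cone a vector bundle is a method used in \cite{HL,CMMP}. The point to be proved is that in our situation the blowup is monomial.

\begin{pg}
Let $\fP^\circ\subset\fP$ be the locus of smooth curves. On it $\sF_i$ is locally free of rank $r_i=\max(\chi(L_i),0)$. This gives a section over $\fP^\circ$ of the product of the Grassmannians of rank $r_i$ quotients of the $\sF_i$. Let $\widetilde{\fP}$ be the normalization of the closure of this section. It is proper and representable over $\fP$, and it carries locally free quotients $\mathscr Q_i$ of the pullbacks of the $\sF_i$.
\end{pg}

\begin{lem}\label{L:toroidal}
The embedding $\fP^\circ\subset\widetilde{\fP}$ is toroidal.
\end{lem}

\begin{proof}
Work near a closed point of a smooth chart of $\fP$ in which the nodal curves form the divisor $\prod t_e=0$, where the $t_e$ are part of a coordinate system. \'Etale locally, choose disjoint sections of the curve through a set $\Sigma_i$ as in \ref{S:setup}, and trivialize $L_i$ along them. Evaluation defines a map $\sO^{\Sigma_i}\to\sF_i$, which is surjective near our point by Nakayama's lemma. So the Grassmannian of $\sF_i$ is closed in that of $\sO^{\Sigma_i}$.

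On a smooth curve any $r_i$ of the sections impose independent conditions. Hence no Pl\"ucker coordinate vanishes anywhere on $\fP^\circ$. After shrinking the chart, the ratios of the Pl\"ucker coordinates are therefore units times Laurent monomials in the $t_e$. It follows that the closure of the section is the blowup of a product of monomial ideals. Its normalization is toroidal.
\end{proof}

\begin{proof}[Proof of \ref{T:model}]
The vector bundle $\widetilde{\fS}=\Spec\Sym(\bigoplus\mathscr Q_i)$ over $\widetilde{\fP}$ is closed in $\fS\times_{\fP}\widetilde{\fP}$. So $\widetilde{\fS}\to\fS$ is proper and representable, and it is an isomorphism over $\fP^\circ$. Put $\widetilde{\sK}=\sK_{\ba}(\cX)\times_{\fS}\widetilde{\fS}$. By \ref{L:reduce} this stack is smooth over $\widetilde{\fP}$. By \ref{L:toroidal} it is a toroidal embedding of its locus of smooth curves. That locus is dense in $\widetilde{\sK}$, so the image of $\widetilde{\sK}$ is $\sK^{\sm}_{\ba}(\cX)$.
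\end{proof}

\section{The case of one obstructed section}\label{S:single}

In this section and the next the curves are schemes. Theorem \ref{T:single} follows from \ref{L:reduce}, \ref{R:nef}, and the following proposition, since the zero section always extends.

\begin{prop}
Let $s$ be a nonzero section of a line bundle $L$ on a nodal curve $C$ of genus zero. For a one-dimensional connected component $Z$ of its zero locus, put
\[
\nu_Z=\deg L|_Z+\sum_qm_q,
\]
where the $m_q$ are the orders of vanishing of $s$ on the branches meeting $Z$. Then $(L,s)$ extends to some smoothing if and only if $\nu_Z\ge0$ for every $Z$.
\end{prop}

\begin{proof}
Suppose $s$ extends to $\tilde s$. The surface $C_R$ has singularities of type $A$, so its divisors are $\bQ$-Cartier. Write the divisor of $\tilde s$ as $H+V$, with $H$ horizontal and $V$ vertical. Let $Y$ be the closure of $C\setminus Z$. The part of $V$ not supported on $Z$ is disjoint from $Z$, and $Z+Y$ is principal. Hence $V\cdot Z=-\sum_q(V\cdot Y)_q$. Also $m_q=(H\cdot Y)_q+(V\cdot Y)_q$. Therefore
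\[
\nu_Z=H\cdot Z+\sum_q(H\cdot Y)_q\ge0 .
\]

For the converse, we first reduce to the case where no node is an isolated zero of $s$. Insert a projective line at each such node, and pull back $L$ and $s$. The new components satisfy the inequality. In any smoothing of the new curve they can be contracted, which gives a smoothing of $C$. Extend $L$ to the latter and pull it back. This does not change its sections, so by \ref{P:extend} it suffices to treat the new curve.

Let $N$ be the divisor of isolated zeros of $s$, together with $\nu_Z$ smooth points of $C$ on each $Z$. Then $M=L(-N)$ has total degree zero, and so has a matched generator $\sigma$. The orders $m_h$ of $\sigma$ are the unique integers that satisfy $m_h=-m_{h'}$ and add up to the degree of $M$ on each component. On the components where $s\ne0$, the orders of $s$ at the nodes have the required sum. By the choice of $\nu_Z$, they extend over each tree $Z$ to a solution. Hence on each component where $s\ne0$ we have $s=\gamma_v\sigma_v$ for some $\gamma_v\in k^\times$. Adjacent components of this kind have the same $\gamma_v$.

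We now choose a type. Put $\ell_e=1$ and $u_e=1$ at all nodes other than the nodes $q$. Set $\phi_v=0$ on the components where $s\ne0$. On each $Z$ choose positive numbers $\phi_v$ with $\phi_{v(h')}=\phi_{v(h)}+m_h$ at the nodes inside $Z$. At a node $q$ joining $C_v\not\subset Z$ to $C_{v'}\subset Z$, put $\ell_q=\phi_{v'}/m_q$, and choose $u_q$ with $u_q^{m_q}=\gamma_v^{-1}$. Finally, multiply $\ell$ and $\phi$ by a common positive integer to clear denominators.

Take a smoothing of this type and lift $N$ to it. By \ref{L:matched} (ii), a suitable multiple of $\tilde\sigma$ has order $\phi_v\ge0$ along $C_v$, and restricts to $\gamma_v\sigma_v$ when $\phi_v=0$. Since $C_R$ is normal, it is a regular section of $M\subset L$. It extends $s$.
\end{proof}

\section{Combs}\label{S:combs}

The maps in \ref{T:hard} have a contracted central component with a number of tails attached. We first work out the extension problem for one section on such a curve.

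\begin{pg}\label{P:comb}
Let $J=J^+\sqcup J^-$ be a finite set, and choose distinct $b_j\in k$ for $j\in J$. Let $Z$ be a projective line with coordinate $z$. Form $C$ by gluing to $Z$ projective lines $T_j$ with coordinates $y_j$, identifying $y_j=0$ with $z=b_j$. We use $z-b_j$ and $y_j$ as coordinates at the nodes.

Let $L$ be a line bundle on $C$ with a trivialization on $Z$. Suppose that it has degree $-n_j\le0$ on $T_j$ for $j\in J^-$, and degree $l_j$ on $T_j$ for $j\in J^+$. Let $s$ be a section that vanishes on $Z$ and satisfies
\[
s|_{T_j}=\lambda_jy_j^{m_j}+\text{higher terms}\qquad(j\in J^+),
\]
where $1\le m_j\le l_j$. We allow $\lambda_j=0$. Put
\[
\nu=\sum_{j\in J^+}m_j-\sum_{j\in J^-}n_j,\qquad
\gamma_j=\frac{\prod_{i\in J^-}(b_j-b_i)^{n_i}}{\prod_{i\in J^+\setminus\{j\}}(b_j-b_i)^{m_i}}\quad(j\in J^+).
\]
\end{pg}

\begin{lem}\label{L:comb}
Assume $0\le\nu<\#J^+$. Fix a type $(\ell,u)$, and let $\phi=\min_{j\in J^+}m_j\ell_j$. If $s$ extends to a smoothing of this type, then there is a polynomial $G$ of degree at most $\nu$ such that for all $j\in J^+$
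\begin{equation}\label{E:comb}
\gamma_jG(b_j)=\begin{cases}\lambda_ju_j^{m_j}&\text{if }m_j\ell_j=\phi,\\0&\text{otherwise.}\end{cases}
\end{equation}
The converse holds if $m_j\ell_j=\phi$ for all $j\in J^+$.
\end{lem}

\begin{proof}
By \ref{P:extend} we may use the smoothing given by $(z-b_j)y_j=u_jt^{\ell_j}$. Let $B_j$ be the closure of the point $z=b_j$ of the generic fiber. It meets $T_j$ at $y_j=\infty$. We extend $L$ as $\sO(\sum_{J^+}l_jB_j-\sum_{J^-}n_jB_j)$.

The functions $1$ and $y_j^i$, for $j\in J^+$ and $1\le i\le l_j$, form a basis of the sections of $\sO(\sum_{J^+}l_jB_j)$, because they do so on the closed fiber. So the sections of $L$ are the functions
\[
\tilde s=\alpha_0+\sum_{j,i}\alpha_{ji}y_j^i=\alpha_0+\sum_{j,i}\frac{\alpha_{ji}u_j^it^{i\ell_j}}{(z-b_j)^i},\qquad\alpha_0,\alpha_{ji}\in R,
\]
that vanish to order at least $n_j$ at $z=b_j$ for all $j\in J^-$.

Suppose $\tilde s$ extends $s$. In the right-hand expression, the coefficients with $i\ge m_j$ have valuation at least $\phi$. If some coefficient had smaller valuation, we could divide by the lowest power of $t$ and reduce. This would give a nonzero rational function on $Z$ with at most $\sum(m_j-1)$ poles and at least $\sum n_j$ zeros, contrary to $\nu<\#J^+$. So $t^{-\phi}\tilde s$ has a reduction $g$. Its pole at $b_j$ has order at most $m_j$, and the coefficient of $(z-b_j)^{-m_j}$ is the right side of \eqref{E:comb}. Writing
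\begin{equation}\label{E:g}
g=G(z)\prod_{j\in J^-}(z-b_j)^{n_j}\prod_{j\in J^+}(z-b_j)^{-m_j}
\end{equation}
gives the required polynomial.

Conversely, suppose $G$ exists and $m_j\ell_j=\phi$ for all $j\in J^+$. Define $g$ by \eqref{E:g}. Let $h$ be the sum of all terms of degree greater than $m_j$ in the polynomials $s|_{T_j}\in k[y_j]$, for $j\in J^+$, regarded as a function on the smoothing. Its Taylor coefficients at the points $b_j$ with $j\in J^-$ lie in $t^{\phi+1}R$.

Put $W=H^0(Z,\sO(\sum_{J^+}m_jb_j))$. Since $\nu\ge0$, the map from $W$ to $\bigoplus_{J^-}k[z]/(z-b_j)^{n_j}$ is surjective. So there is $g_1\in W\otimes_kR$ for which
\[
\tilde s=t^\phi g+h+t^{\phi+1}g_1
\]
has the required zeros. For $i\le m_j$ we have $t^\phi(z-b_j)^{-i}=u_j^{-i}t^{(m_j-i)\ell_j}y_j^i$. Hence $\tilde s$ is a section of $L$, and it reduces to $s$.
\end{proof}

\begin{pg}
In both constructions below, $J$ contains $\{1,\dots,N\}$. For $j\le N$ put $\Delta_j=\prod(b_j-b_i)$, the product being over $i\in\{1,\dots,N\}\setminus\{j\}$. By Lagrange interpolation, given $v_1,\dots,v_N\in k$,
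\begin{equation}\label{E:lagrange}
\begin{gathered}
\text{there is a polynomial $G$ of degree at most $N-2$ with $G(b_j)=\Delta_jv_j$}\\
\text{for all $j\le N$ if and only if $v_1+\dots+v_N=0$.}
\end{gathered}
\end{equation}
\end{pg}

\subsection{Proof of \ref{T:hard} (i)}
The surface $X$ is obtained from a Hirzebruch surface by a nonempty sequence of toric blowups, so it has a ruling with a reducible invariant fiber. In this fiber choose components $D_1$ and $D_2$ meeting at a point $o$. Write $D_i^2=-\kappa_i<0$. Let $\xi_1,\xi_2$ be the toric coordinates at $o$, with $D_i=\{\xi_i=0\}$.

Let $\alpha$ be the least integer with $\kappa_1\alpha>2N$, and put
\[
\beta=\kappa_1+2,\qquad e_A=\kappa_2\beta-2,\qquad e_B=\kappa_1\alpha-2N .
\]
Then $1\le e_B<\beta$, and for large $N$ also $1\le e_A<\alpha$. Take $J=\{1,\dots,N,A,B\}$. Let $f_c$ contract $Z$ to $o$, and define it on the tails by
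\[
(\xi_1,\xi_2)=\begin{cases}
(\gamma_jy_j^2,\ c_j\gamma'_j\Delta_jy_j)&\text{on }T_j,\ 1\le j\le N,\\
(0,\ y_A^{e_A}+y_A^{\alpha})&\text{on }T_A,\\
(y_B^{e_B}+y_B^{\beta},\ 0)&\text{on }T_B.
\end{cases}
\]
Here $\gamma_j$ and $\gamma_j'$ are the constants of \ref{P:comb} for $s_1$ and $s_2$ respectively. They depend only on the $b_j$ and on the following data.
\[
\begin{array}{c|c|c|c|c}
&J^+&(m_j)_{j\in J^+}&(n_j)_{j\in J^-}&\nu\\\hline
s_1&\{1,\dots,N,B\}&(2,\dots,2,e_B)&n_A=\kappa_1\alpha&0\\
s_2&\{1,\dots,N,A\}&(1,\dots,1,e_A)&n_B=\kappa_2\beta&N-2
\end{array}
\]
Varying $c_j$ translates $T_j$ by the torus, so the $f_c$ form a family of stable maps. Every component passes through $o$, so none maps into a toric divisor other than $D_1$ or $D_2$. By \ref{R:nef}, only $s_1$ and $s_2$ impose conditions.

Suppose both extend to a smoothing of type $(\ell,u)$. Apply \ref{L:comb} to $s_1$. The polynomial $G$ is constant, and it is nonzero because the minimum $\phi$ is attained. So the first case of \eqref{E:comb} holds for every $j\in J^+$. This gives $\ell_1=\dots=\ell_N$ and $u_1^2=\dots=u_N^2$.

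Now apply \ref{L:comb} to $s_2$. If $e_A\ell_A<\ell_1$, then $G$ vanishes at $b_1,\dots,b_N$ but not at $b_A$, which is impossible in degree at most $N-2$. So $\phi=\ell_1$, and $G(b_j)=\Delta_jc_ju_j$ for $j\le N$. By \eqref{E:lagrange} we get $\sum c_ju_j=0$. This is a relation $\sum\pm c_j=0$.

Conversely, fix signs $\varepsilon_j$, and let $H\subset(k^\times)^N$ be the locus where $\sum\varepsilon_jc_j=0$. By \eqref{E:lagrange}, the equations $G(b_j)=\Delta_jc_j\varepsilon_j$ identify $H$ with an open subset of the space of polynomials of degree at most $N-2$. The subset where $G(b_A)\ne0$ is dense in $H$. Smoothability is a closed condition, so we may assume that $c$ lies in this subset. Take
\[
\ell_j=e_Ae_B,\quad u_j=\varepsilon_j\quad(j\le N),\qquad \ell_A=e_B,\qquad\ell_B=2e_A,
\]
and choose $u_A,u_B$ with $u_A^{e_A}=\gamma'_AG(b_A)$ and $u_B^{e_B}=\gamma_B$. The converse in \ref{L:comb} applies to $s_1$ with the polynomial $1$, and to $s_2$ with the polynomial $G$. So $f_c$ is smoothable. \qed

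\subsection{Proof of \ref{T:hard} (ii)}
Let $S\subset\bF_1$ be the exceptional curve and fix $o\in S$. Identify the fiber of the ruling through $o$ with $\bP^1$, so that $o=0$. The only toric divisors of $(\bF_1)^r$ that are not nef are the pullbacks $D_1,\dots,D_r$ of $S$.

Take $J=\{1,\dots,N,A_1,\dots,A_r\}$, and define the $i$th coordinate of $f_c$ as follows.
\begin{itemize}
\item It contracts $Z$, and each $T_{A_{i'}}$ with $i'\ne i$, to $o$.
\item It maps $T_{A_i}$ onto $S$ with degree $(d_i-1)N+2$, sending the node to $o$.
\item For $j\le N$ it maps $T_j$ to the fiber through $o$ by $c_{ij}\gamma_{ij}\Delta_jy_j^{d_i}+y_j^{d_i+1}$.
\end{itemize}
Here the $\gamma_{ij}$ are the constants of \ref{P:comb} for $s_i$, which has $J^+=\{1,\dots,N\}$, all $m_j=d_i$, and $\nu=N-2$. This defines a family of stable maps over the space of all matrices $c$.

Suppose all the $s_i$ extend to a smoothing of type $(\ell,u)$. For $j\le N$, put $u'_j=u_j$ if $\ell_j=\min(\ell_1,\dots,\ell_N)$, and $u'_j=0$ otherwise. By \ref{L:comb} and \eqref{E:lagrange}, the vector $u'$ is a nonzero solution of the system.

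Conversely, if the system has a solution $u$ with no zero coordinate, then \eqref{E:lagrange} and \ref{L:comb}, with all $\ell_j=1$, show that $f_c$ is smoothable. The pairs $(c,[u])$ with $u$ a nonzero solution form a vector bundle over $\bP^{N-1}$, and those with all $u_j\ne0$ are dense in it. As smoothability is closed, the general case follows. \qed

\begin{rem}\label{R:complexity}
In part (i), take the $b_j$ to be $1,\dots,N+2$ and the $c_j$ to be positive integers. For fixed $X$, the polynomials defining $f_c$ have rational coefficients and degree $O(N)$, and can be computed from $c$ in polynomial time. Deciding whether $\sum\pm c_j=0$ for some signs is the partition problem, which is NP-complete \cite{Karp}. So deciding smoothability on $X$ is NP-hard.

For part (ii), let $F_1,\dots,F_p$ be forms of positive degree on a vector space $V$. In characteristic zero there are linear forms $u_1,\dots,u_N$ spanning $V^\vee$ such that each $F_i$ is a linear combination of powers of the $u_j$. Adjoining the linear relations among the $u_j$ gives a system as in (ii) with the same solutions.
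\end{rem}

\section{Weighted projective stacks}\label{S:weighted}

We prove \ref{T:weighted} by counting dimensions.

\begin{pg}\label{P:dim}
A map to $\cP(w_1,\dots,w_m)$ is a line bundle $L$ together with sections of the bundles $L_i=L^{\otimes w_i}$ that have no common zero. The stack of unmarked twisted curves with one line bundle is smooth of dimension $-4$, and the locus with $N$ nodes has codimension $N$.

Locally on this stack, the sections of $\bigoplus L_i$ form the kernel of a map of vector bundles whose ranks differ by $\sum\chi(L_i)$. So every irreducible component of the stack of stable maps has dimension at least
\[
\delta=\sum_i\chi(L_i)-4 .
\]
The locus with smooth source has dimension exactly $\delta$, since $H^1(\bP^1,L_i)=0$. The locus with $N$ nodes and $\sum h^1(L_i)=h$ has dimension at most $\delta-N+h$.
\end{pg}

\subsection{Sufficiency}
Assume that all ages are at most one. By \ref{P:dim} it is enough to show that $\sum h^1(L_i)<N$ for every stable map with $N\ge1$ nodes.

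For a branch $h$ of a node of order $r$, let $\alpha_{ih}\in[0,1)$ be $1/r$ times the least order of vanishing of a local section of $L_i$ on that branch. Then $\alpha_{ih}=\{w_i\theta_h\}$ for some $\theta_h\in\bQ/\bZ$. This $\theta_h$ is a sector, because one of the sections defining the map is nonzero at the node. Thus $\sum_i\alpha_{ih}\le1$.

Choose a root of the dual tree. For a component $\sC_v$, let $A_{iv}$ be the sum of the $\alpha_{ih}$ over its branches at nodes leading away from the root. Adding the components one at a time, starting at the root, filters $L_i$. The graded pieces are the restriction of $L_i$ to the root and, for each other $v$, the subsheaf of $L_i|_{\sC_v}$ vanishing at the node leading to the root.

Since $\deg L_i|_{\sC_v}\ge0$, the pushforward of such a piece to $\bP^1$ has degree at least $-A_{iv}$ at the root, and at least $-A_{iv}-1$ elsewhere. So its $h^1$ is at most $\max(A_{iv}-1,0)$ at the root, and at most $A_{iv}$ elsewhere.

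Let $N_v$ be the number of nodes on $\sC_v$ leading away from the root. Then $\sum_iA_{iv}\le N_v$. At the root $N_v\ge1$, and so $\sum_i\max(A_{iv}-1,0)<N_v$. Summing over $v$ gives $\sum h^1(L_i)<\sum N_v=N$.

\subsection{Necessity}
Let $\theta$ be a sector of age greater than one, let $r$ be its order, and let $N$ be a large multiple of $r$. Attach $N$ rational tails to a rational curve $Z$ at nodes of order $r$. Let $L$ have degree zero on $Z$, with $\theta_h=\theta$ on each branch of $Z$, and degree $1-\{\theta\}$ on each tail.

There are stable maps with these data. For those $i$ with $w_i\theta=0$, take a section of $L_i$ that is nowhere zero on $Z$. For the other $i$, take a section that is zero on $Z$ and vanishes on each tail only at the node. Indices of both kinds exist, so these sections have no common zero.

If $w_i\theta=0$ then $h^1(L_i)=0$. Otherwise $\pi_*L_i$ is a direct sum over the components. The summand on $Z$ has degree $-N\{w_i\theta\}$ and the others have nonnegative degree, so $h^1(L_i)=N\{w_i\theta\}-1$. The maps with these data therefore form a nonempty open substack of a vector bundle over a stratum of codimension $N$, and this substack has dimension at least
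\[
\delta+N(\age(\theta)-1)-m .
\]
For large $N$ this is at least $\delta$. By \ref{P:dim}, the smoothable maps with singular source form a locus of dimension less than $\delta$. Hence some of these maps are not smoothable, and \ref{T:weighted} is proved. \qed

\end{document}
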